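\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}\newcommand{\W}{\mathcal W}\newcommand{\Q}{\mathcal Q}
\newcommand{\Res}{\mathcal R}\newcommand{\nn}{\mathbf n}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\osc}{osc}\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}\newtheorem{prop}{Proposition}\newtheorem{lem}{Lemma}[section]

\begin{document}
\title{Oscillations of impurity levels for slowly varying perturbations of a periodic Schr\"odinger operator in several dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A slowly varying analytic well creates eigenvalues in the gaps of a periodic Schr\"odinger operator. They oscillate, by an exponentially small amount, when the well is moved through the crystal. Marx computed this effect in dimension one. We compute it in every dimension for the lowest level below a band edge. The amplitude and the phase are given by complex instantons that cross the Brillouin zone, and the same formula gives the splitting between two valleys. At the bottom of the spectrum, under a non-degeneracy condition on the instantons, the formula holds for every sufficiently deep analytic well. No symmetry of the well is needed.
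\end{abstract}

\section{Introduction}
This paper is about the discrete spectrum of
\begin{equation}\label{op}
H_{\varphi,\eps}=H_0+W(\eps x+\varphi),\qquad H_0=-\Delta+V(x),
\end{equation}
in $L^2(\R^d)$. The potential $V$ is $\Z^d$-periodic, $W$ is an analytic well, $\varphi\in\R^d$ fixes its position, and $\eps>0$ is small. The eigenvalues of \eqref{op} in the gaps of $H_0$, or impurity levels, are $\eps\Z^d$-periodic functions of $\varphi$.

For $d=1$, Marx \cite{Ma} proved that these functions oscillate like a cosine, and expressed the amplitude and the phase through integrals of the complex momentum. The proof is based on Wronskians and on the complex WKB method for ordinary differential equations. As noted in \cite{Ma}, the methods available in higher dimension do not reach exponential precision.

We obtain that precision in every dimension, for the lowest level below a band edge. In the simplest case covered by Theorem \ref{main}, the result is
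\begin{equation}\label{cos}
E(\varphi)=E^0(\eps)-A\sqrt\eps\,e^{-S/\eps}\Big[\cos\Big(\frac{2\pi m\cdot\varphi-\Phi_d}{\eps}+\Theta\Big)+O(\eps)\Big].
\end{equation}
Here $A>0$, $m\in\Z^d\setminus\{0\}$, and $S+i\Phi_d$ is the action of a complex trajectory that winds around the Brillouin torus in the class $m$. For an even well, $\Phi_d=0$ and $\Theta$ is the Berry phase of the trajectory.

\subsection{Physical motivation}
The operator \eqref{op} describes an electron bound to a smooth defect in a semiconductor, or an atom in an optical lattice with a wide trap. Effective mass theory \cite{KL} predicts levels that do not depend on $\varphi$ and are repeated once for each minimum, or valley, of the band. The oscillations measure how strongly the lattice pins the bound state. When $d\ge2$ a band can have two valleys $\pm k_0$, and the same mechanism lifts their degeneracy.

\subsection{Perturbations of periodic operators and tunnelling}
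In any dimension, effective Hamiltonians and trace formulas describe \eqref{op} up to $O(\eps^\infty)$ \cite{GMS,Di}. The dependence on $\varphi$ is smaller than this error. It is a tunnel effect in the quasi-momentum.

The theory of tunnelling in several dimensions is due to Helffer and Sj\"ostrand \cite{HS1} and to Simon. Periodic arrays of wells are treated in \cite{Si,Ou}, operator-valued potentials in \cite{Mz}, and difference operators, through a Finsler metric, in \cite{KR}. When $W$ is exactly quadratic, our problem is close to these. In all these works the tunnelling path is real, so that weighted estimates reach the exact exponent. For a well that is not even the path is complex, and this is no longer so.

To handle this we borrow a strategy used by Helffer and Sj\"ostrand for weak magnetic fields \cite{HS2}: an analytic WKB solution is accurate enough to absorb a small exponential loss in the weighted estimates. Analytic WKB solutions at the bottom of a well were built, for other operators, in \cite{HS1,MS,De}. Lower bounds on tunnelling by analytic continuation in a parameter appear in \cite{FSW}; we use that idea in Theorem \ref{any}.

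\subsection{Main steps of the study}
In the Bloch representation, all the operators $H_{\varphi,\eps}$ are fibres of one non-local operator $P$, which has a well at each valley (section \ref{rep}). Section \ref{wkb} builds a complex WKB solution for $P$ along the shortest paths between valleys. Its relative error is $e^{-c/\eps}$, with $c$ independent of $W$. Section \ref{weights} proves a weighted resolvent estimate that loses only $e^{\delta/\eps}$, with $\delta\ll c$. Together they reduce the eigenvalue equation to the current of two WKB solutions through a hypersurface, which we evaluate at a complex saddle point (section \ref{tun}). Section \ref{app} contains the applications.

\section{The main results}
\subsection{The potential $V$}
Let $V$ be real, bounded and $\Z^d$-periodic, and let $H(k)=(-i\nabla+k)^2+V$ act in $\mathfrak h=L^2(\R^d/\Z^d)$. Let $E_*$ be the bottom of the spectrum of $H_0$ or the upper end of a gap. Put
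\[
\sigma_-=\sigma(H_0)\cap(-\infty,E_*),\qquad \lambda(k)=\min\big(\sigma(H(k))\cap[E_*,\infty)\big)-E_*.
\]
The function $\lambda$ is continuous, even and $2\pi\Z^d$-periodic. We assume:

\medskip\noindent{\bf $(H_V)$} {\it The zero set of $\lambda$ is $\Q=\{k_0,-k_0\}+2\pi\Z^d$, the eigenvalue $E_*$ of $H(k_0)$ is simple, and $\lambda''(k_0)>0$.}

\medskip\noindent The points of $\Q$ are the \emph{valleys}. Their number modulo $2\pi\Z^d$ is $n_0\in\{1,2\}$. At the bottom of the spectrum, $(H_V)$ always holds, with $k_0=0$ \cite{KS}. For the generic non-degeneracy of the other edges, see \cite{TY}.

\subsection{The perturbation $W$}
\subsubsection{Smoothness assumptions}
Fix $Y>0$. A \emph{well} is a real function $W$ that satisfies:

\medskip\noindent{\bf $(H_{W,r})$} {\it $W(x)=\int e^{ix\cdot\xi}d\nu(\xi)$ for a complex measure $\nu$ with $\int e^{Y|\xi|}d|\nu|<\infty$. Moreover $W$ tends to $0$ at infinity and has a unique global minimum, at $0$, with $W(0)<0$ and $W''(0)>0$.}

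\medskip\noindent We set
\[
z_0=E_*+W(0),\qquad M(y)=W(0)-W(-iy).
\]
Let $\omega_1^2,\dots,\omega_d^2$ be the eigenvalues of $W''(0)\lambda''(k_0)$, with $\omega_j>0$. Put $z_1=\frac12\sum\omega_j$ and $\omega=\min\omega_j$. With the notation $f^*(z)=\overline{f(\bar z)}$, we have $M^*(y)=M(-y)$. So $M$ is real on $\R^d$ only when $W$ is even.

\subsubsection{Geometric assumptions}
A \emph{comparison function} consists of a symmetric compact convex body $K\subset\R^d$, a complex neighbourhood $\mathcal U$ of $K$ with $R:=\sup_{\mathcal U}|y|<Y$, and a bounded holomorphic function $M_0$ on $\mathcal U$. We require that $M_0$ be real and even on $K$ with positive definite Hessian, that $M_0(0)=0$, and that $M_0>\max\lambda$ on $\partial K$. For $\eta\ge0$ we consider:

\medskip\noindent{\bf $(H_{W,\eta})$} {\it
\begin{enumerate}
\item $|M-M_0|\le\eta$ on $\mathcal U$.
\item $\re W(x+iy)\ge W(0)-M_0(y)-\eta$ for $x\in\R^d$, $y\in K$.
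\item The set $\{z_0-W(x+iy):x\in\R^d,\ y\in K\}$ is at positive distance from $\sigma_-$.
\end{enumerate}}
\noindent The last condition keeps the lower bands out of reach, like the first assumption on the interval $J$ in \cite{Ma}. It is void at the bottom of the spectrum.

\subsection{Actions and phases}
Define the length of a path $k(t)$ in $\R^d$ as
\begin{equation}\label{length}
\int\max\{y\cdot\dot k(t):y\in K,\ M_0(y)\le\lambda(k(t))\}\,dt ,
\end{equation}
and let $\rho$ be the associated distance. It satisfies $c|k-k'|-C\le\rho(k,k')\le R|k-k'|$. Put
\[
S_0=\min_{q\in\Q\setminus\{k_0\}}\rho(k_0,q).
\]
A \emph{shortest path} is a path $\gamma$ of length $S_0$ from $k_0$ to another valley $q_\gamma$. We assume:

\medskip\noindent{\bf $(H_G)$} {\it The eigenvalue $E_*+\lambda(k)$ is simple at every point of every shortest path.}

\medskip\noindent Some such condition is needed, since there is no oscillation when $V=0$. Under $(H_G)$, a shortest path is the projection of a solution of
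\begin{equation}\label{ham}
\dot k=\nabla M(y),\qquad \dot y=\nabla\lambda(k),
\end{equation}
with $M$ replaced by $M_0$, that goes from $(k_0,0)$ at $t=-\infty$ to $(q_\gamma,0)$ at $t=+\infty$. The last assumption is:

\medskip\noindent{\bf $(H_N)$} {\it Along each shortest path, the only bounded solutions of the linearized system are the multiples of $(\dot k,\dot y)$.}

\medskip\noindent We shall see that there are then finitely many shortest paths. For $M$ close to $M_0$, each of them continues to a complex solution of \eqref{ham} with the same end points. We call it an \emph{instanton}. Its \emph{action} is
\[
S_\gamma=\int y\cdot dk\in\C .
\]

\subsection{The main result}
For a small fixed $d_0>0$, put $J_\eps=[z_0-d_0,\ z_0+\eps(z_1+\omega/2)]$.

\begin{thm}\label{main}
Assume $(H_V)$, and let $M_0$ be a comparison function satisfying $(H_G)$ and $(H_N)$. There exist $\eta>0$ and $c>0$ such that the following holds for every well satisfying $(H_{W,\eta})$.

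The actions satisfy $|S_\gamma-S_0|\le c/2$. There are numbers
\[
E^0(\eps)=z_0+\eps z_1+O(\eps^2),\qquad t_\gamma(\eps)=\sqrt\eps\,\big(A_\gamma+O(\eps)\big)e^{-S_\gamma/\eps},\quad A_\gamma\ne0,
\]
which do not depend on $\varphi$, with the following property. Set
\[
X_\pm(\varphi)=\sum_{\gamma\,:\,q_\gamma\in\pm k_0+2\pi\Z^d}t_\gamma(\eps)\,e^{i(q_\gamma-k_0)\cdot\varphi/\eps}.
\]
For small $\eps$ and all $\varphi$, the operator $H_{\varphi,\eps}$ has exactly $n_0$ eigenvalues in $J_\eps$. Uniformly in $\varphi$, they are
\begin{align}
E(\varphi)&=E^0+X_+(\varphi)+O(e^{-(S_0+c)/\eps})&&\text{if }n_0=1,\label{one}\\
E_\pm(\varphi)&=E^0+X_+(\varphi)\pm|X_-(\varphi)|+O(e^{-(S_0+c)/\eps})&&\text{if }n_0=2.\label{two}
\end{align}
If $W$ is even and $n_0=1$, then $S_\gamma$ is real and $-A_\gamma/|A_\gamma|$ is the holonomy of the Bloch eigenvector along the instanton.
\end{thm}

When $n_0=1$ and there are just two shortest paths, ending at $k_0\pm2\pi m$, formula \eqref{one} is \eqref{cos}. When $n_0=2$, the valley splitting is $2|X_-(\varphi)|$, up to the error term.

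Write $\osc E=\max_\varphi E-\min_\varphi E$. In a centrosymmetric crystal the exponent can be found without $(H_N)$.

\begin{thm}\label{sym}
Assume $(H_V)$ with $n_0=1$. Suppose that $V$ is even and that $E_*+\lambda(k)$ is simple for all $k$. For every well satisfying $(H_{W,0})$, there is $C$ such that, for small $\eps$,
\[
C^{-1}\eps^{1/2}e^{-S_0/\eps}\le\osc E\le C\eps^{1-d/2}e^{-S_0/\eps}.
\]
\end{thm}

\subsection{Applications}
\subsubsection{Arbitrary wells}
At the bottom of the spectrum we can dispense with $(H_{W,\eta})$. In the next theorem, $Y$ may depend on the well.

\begin{thm}\label{any}
Let $E_*=\inf\sigma(H_0)$.
\begin{enumerate}
\item Let $W$ be any well such that $M_0(y)=\frac12W''(0)(y,y)$ satisfies $(H_G)$ and $(H_N)$. For every large enough $\Lambda$, the ground state energy of $H_0+\Lambda W(\eps x+\varphi)$ obeys \eqref{one}, with $\Lambda^{-1/2}S_0$ in place of $S_0$. The actions are
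\begin{equation}\label{deep}
S_\gamma=\frac{S_0}{\sqrt\Lambda}+\frac{i}{6\Lambda}\int_\R W'''(0)(y,y,y)\,dt+O(\Lambda^{-3/2}),
\end{equation}
where $y(t)$ is the solution of \eqref{ham} for $M_0$ along $\gamma$.
\item Let $W_0$ be a well whose ground state energy satisfies $\osc E\ge e^{-C_0/\eps}$ for small $\eps$. Let $W_1$ be any well, and let $E_s$ be the ground state energy for $(1-s)W_0+sW_1$. There are $C,c>0$ such that, for small $\eps$ and all $T>0$,
\[
\big|\{s\in[0,1]:\osc E_s<e^{-T/\eps}\}\big|\le Ce^{-cT}.
\]
\end{enumerate}
\end{thm}

By Theorem \ref{sym}, a Gaussian well can serve as $W_0$ in every centrosymmetric crystal whose first band is simple. By part 1, a deep multiple of $W$ can serve if some valley is reached by exactly one shortest path. In these crystals the oscillations are, for typical wells, no smaller than an exponential.

\subsubsection{Higher levels}
For $\ell\ge0$, let $\rho^\ell$ be the pseudo-distance defined by \eqref{length} with $(\lambda-\ell)_+$ in place of $\lambda$.

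\begin{prop}\label{high}
Let $W$ be a well satisfying part 2 of $(H_{W,0})$. Let $J$ be a compact interval in the gap below $E_*$, with $\ell=\max J-z_0\ge0$, such that part 3 holds with $z_0$ replaced by any $z\in J$. Suppose that $\{\lambda\le\ell\}$ is the disjoint union of the translates $U+2\pi m$ of a compact set $U$. Then the eigenvalues in $J$ are Lipschitz functions of $\varphi$ with constant $e^{-(S(\ell)-o(1))/\eps}$, where
\[
S(\ell)=\min_{m\ne0}\rho^\ell(U,U+2\pi m)>0 .
\]
\end{prop}

Every well satisfies part 2 of $(H_{W,0})$ with $M_0=C|y|^2$, for large $C$ and a correspondingly small $K$.

\subsection{Remarks and examples}
\begin{itemize}
\item Suppose that $\nu\le0$. Then $|W(x+iy)|\le-W(iy)$, so parts 1 and 2 of $(H_{W,0})$ hold with $M_0=M$, provided $M$ exceeds $\max\lambda$ on the boundary of a suitable $K$. This covers $-\alpha e^{-|x|^2}$ and $-\alpha(1+|x|^2)^{-s}$, $s>0$. Part 3 holds if the gap is longer than $2|W(0)|+\max\lambda$. After recentring the minimum, $(H_{W,\eta})$ holds for all small analytic perturbations of these wells, even or not.
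\item Let $V=\sum V_j(x_j)$ and $n_0=1$. Suppose that the band is simple, with $\lambda=\sum\lambda_j(k_j)$, and that $M_0$ is even in each coordinate. Then $(H_N)$ holds. Indeed, let $\Phi_j(k_j)$ be increasing with $M_0(\Phi_j'\mathbf e_j)=\lambda_j$. Along a path, $\Phi_j$ varies by at most the length, with equality only on the $j$-th axis through a valley. So the shortest paths are segments of axes. Along them the transverse linearized system is $\dot\kappa=M''_{0,\perp}\upsilon$, $\dot\upsilon=\lambda''_\perp\kappa$. Thus $\kappa\cdot\upsilon$ increases strictly, which excludes non-zero solutions decaying at both ends.
\item $(H_N)$ is a transversality condition. It persists under small perturbations of $V$ and $M_0$, and so holds on an open set that contains non-separable crystals.
\item Three questions remain open. We do not prove that $(H_N)$ is generic. We have no asymptotic formula for a shallow well that is far from being even. For the higher levels we prove only the upper bound of Proposition \ref{high}, whereas \cite{Ma} gives their asymptotics when $d=1$.
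\end{itemize}

\section{The momentum representation}\label{rep}
\subsection{The operator $P$}
On $L^2(\R^d_k;\mathfrak h)$ define
\[
(Pf)(k)=H(k)f(k)+(\W f)(k),\qquad (\W f)(k)=\int f(k-\eps\xi)\,d\nu(\xi).
\]
After a Fourier transform in $k$, $\W$ is multiplication by $W$. The operator $P$ is self-adjoint and commutes with
\[
(T_mf)(k)=e^{-2\pi im\cdot x}f(k-2\pi m)\quad(m\in\Z^d),\qquad(\mathsf Cf)(k)=\overline{f(-k)}.
\]
Put $\vartheta=2\pi\varphi/\eps$. Let $\mathcal H_\vartheta$ be the space of functions with $T_mf=e^{im\cdot\vartheta}f$, with the $L^2$ norm over one cell. The map
\[
f\mapsto(2\pi)^{-d/2}\int_{[0,2\pi]^d}e^{ik\cdot(x+\varphi/\eps)}f(k)(x)\,dk
\]
is unitary from $\mathcal H_\vartheta$ to $L^2(\R^d)$, and transforms $P$ into $H_{\varphi,\eps}$. The sums $f^\vartheta=\sum_me^{-im\cdot\vartheta}T_mf$ exhibit $P$ on $L^2(\R^d;\mathfrak h)$ as the direct integral of these operators.

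A valley $q$ is the image of $k_0$ under $T_m$ if $q=k_0+2\pi m$, and otherwise under $T_m\mathsf C$, where $q=-k_0+2\pi m$. A subscript $q$ on a function or a set attached to $k_0$ denotes its image under this symmetry. In particular $\rho_0=\rho(k_0,\cdot)$ gives $\rho_q=\rho(q,\cdot)$. Inner products are antilinear in the first variable.

\subsection{Harmonic approximation}
\begin{lem}\label{harm}
Let $W$ be a well satisfying part 3 of $(H_{W,\eta})$ for $y=0$. For small $\eps$, the operator $H_{\varphi,\eps}$ has exactly $n_0$ eigenvalues in $J_\eps$. They equal $z_0+\eps z_1+o(\eps)$, uniformly in $\varphi$.
\end{lem}
\begin{proof}
The connected set $z_0-W(\R^d)$ contains $E_*$, so it lies above $\sigma_-$, at a positive distance. In particular $z_0$ is in the gap, where the spectrum is discrete.

Let $u(k)$ be a smooth unit eigenvector near $k_0$. For $F\in C_0^\infty$ put $F^\eps(k)=\eps^{-d/4}F((k-k_0)/\sqrt\eps)u(k)$. Taylor's formula and $\int\xi\,d\nu=0$ give
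\begin{equation}\label{osc}
(P-z_0)F^\eps=\eps(hF)^\eps+O(\eps^{3/2}),\qquad h=\tfrac12\lambda''(k_0)(p,p)+\tfrac12W''(0)(D_p,D_p).
\end{equation}
The lowest eigenvalue $z_1$ of $h$ is simple, and the next one is $z_1+\omega$. So there are at least $n_0$ eigenvalues of the form stated.

Conversely, let $f\in\mathcal H_\vartheta$ be a normalized eigenfunction with eigenvalue $z\in J_\eps$. Write $f=f_-+f_+$, using the spectral projections of $H_0$ below and above the gap. These projections are Lipschitz in $k$, so their commutators with $\W$ are $O(\eps)$. On the lower subspace, $P-z\le-c$. Hence $\|f_-\|=O(\eps)$, and
\[
\langle f_+,(H_0-E_*)f_+\rangle+\langle f_+,(\W-W(0))f_+\rangle=(z-z_0)\|f_+\|^2+O(\eps^2).
\]
Both terms on the left are non-negative, so both are $O(\eps)$. The first shows that $f_+$ concentrates at distance $O(\sqrt\eps)$ from the valleys, in the direction of $u$. The second remains $O(\eps)$ after a smooth cut-off around a valley, and $W-W(0)\ge c\min(1,|x|^2)$. So the rescaled functions of $p=(k-k_0)/\sqrt\eps$ are tight in both position and frequency, and are precompact in $L^2$.

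By \eqref{osc}, their limits in each valley are eigenfunctions of $h$ with eigenvalue at most $z_1+\omega/2$, or zero. These limits lie in a space of dimension $n_0$. There cannot be $n_0+1$ orthonormal eigenfunctions for arbitrarily small $\eps$.
\end{proof}

\section{A complex WKB solution}\label{wkb}
In sections \ref{wkb}--\ref{tun} we assume $(H_V)$, $(H_G)$ and $(H_{W,\eta})$. The constants $c$, $C$ and $\sigma$ depend only on $V$, $Y$ and the comparison function, once $\eta$ is small. The constants $C_W$, those in $O(\cdot)$, and the upper bound on $\eps$ may depend on $W$. This distinction lets us choose $\eta$ last.

\subsection{The real phase}
Let $G_q=\{\rho_0+\rho_q=S_0\}$ for $q\ne k_0$. The union $G$ of these sets is the union of the shortest paths. Put $\Gamma=G\cap\{\rho_0\le\frac34S_0\}$.

\begin{lem}\label{real}
The function $\rho_0$ is real analytic near $\Gamma$, with $\rho_0''(k_0)>0$ and $M_0(\nabla\rho_0)=\lambda$. The graph of $\nabla\rho_0$ lies in the unstable manifold of $(k_0,0)$ for the system \eqref{ham} with $M_0$. The arcs that form $\Gamma$ are integral curves of $v_0=\nabla M_0(\nabla\rho_0)$.
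\end{lem}
\begin{proof}
The equilibrium $(k_0,0)$ is hyperbolic. Its local unstable manifold is the graph of $\nabla\phi_0$, where $\phi_0$ is analytic, $\phi_0(k_0)=0$, $\phi_0''(k_0)>0$ and $M_0(\nabla\phi_0)=\lambda$. By \eqref{length}, the increase of $\phi_0$ along a path is at most its length, with equality exactly on integral curves of $\nabla M_0(\nabla\phi_0)$. Thus $\rho_0=\phi_0$ on a small set $\{\phi_0\le s\}$. Outside it, $\rho_0-s$ is the distance to the hypersurface $\{\phi_0=s\}$.

Near $G\setminus\Q$, \eqref{length} is an analytic, strongly convex Finsler metric. Its geodesics are the projections of the solutions of \eqref{ham} on $\{M_0=\lambda\}$. Let $p\in\Gamma$ with $\rho_0(p)>s$. Every minimizing path from $k_0$ to $p$ begins a shortest path, so minimizing paths to points near $p$ stay near $G$. Since $p$ is interior to a minimizing geodesic, the classical arguments show that it is not focal to the hypersurface and that no second minimizing geodesic reaches it. The normal exponential map is then an analytic local diffeomorphism, and it gives $\rho_0$ near $p$.
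\end{proof}

On $G_q\cap\{\rho_0=\frac23S_0\}$ we have $\rho_q=\frac13S_0$, so both $\rho_0$ and $\rho_q$ are analytic there. The stable manifold of $(q,0)$ is the graph of $-\nabla\rho_q$. Bounded solutions of the linearized system therefore correspond to the kernel of $(\rho_0+\rho_q)''$. So $(H_N)$ says that the minima of $\rho_q$ on $\{\rho_0=\frac23S_0\}$ that lie in $G_q$ are non-degenerate. In that case there are finitely many shortest paths.

\subsection{The complex phase}
Fix a small complex neighbourhood $\Omega$ of $\Gamma$. On $\Omega$, the functions $\rho_0$ and $\lambda$ and the rank one eigenprojection $\Pi(k)$ are holomorphic, and $\nabla\rho_0(\Omega)$ is relatively compact in $\mathcal U$. Local unstable manifolds of holomorphic vector fields depend continuously on the field, and so does the flow over a bounded time. After shrinking $\Omega$, we obtain for small $\eta$ a holomorphic function $\phi$ on $\Omega$ such that
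\[
M(\nabla\phi)=\lambda,\qquad\phi(k_0)=0,\qquad\nabla\phi(k_0)=0 .
\]
Moreover $\phi\to\rho_0$ uniformly as $\eta\to0$. Let $\mathcal F_t$ be the flow of $-v$, where $v=\nabla M(\nabla\phi)$.

\begin{lem}\label{dom}
There are open sets $\Omega_s\subset\Omega$, $0<s\le1$, independent of $W$, with the following properties. We have $\Gamma\subset\Omega_{1/2}$, and $\Omega_s$ lies between the balls of radii $cs$ and $Cs$ around $k_0$. For $s<s'$, the set $\Omega_{s'}$ contains the $c(s'-s)$-neighbourhood of $\Omega_s$. For $t\ge0$ and small $\eta$, $\mathcal F_t\Omega_s\subset\Omega_{e^{-ct}s}$.
\end{lem}
\begin{proof}
The flow $\mathcal F^0_t$ of $-v_0$ maps $\Gamma$ into itself and attracts a neighbourhood of $\Gamma$ to $k_0$. So $\|d\mathcal F_t^0\|\le Ce^{-2ct}$ near $\Gamma$. Define
\[
g(k)=\sup_{t\ge0}e^{2ct}\,C_1\dist(\mathcal F^0_tk,\Gamma)+\sup_{t\ge0}e^{2ct}\,C_1^{-1}|\mathcal F^0_tk-k_0| .
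\]
This function is Lipschitz, comparable to $|k-k_0|$, and satisfies $g(\mathcal F_t^0k)\le e^{-2ct}g(k)$. For large $C_1$ we have $g<\frac12$ on $\Gamma$, and $\{g\le1\}$ is compact in $\Omega$. Finally $|v-v_0|\le o(1)|k-k_0|$ as $\eta\to0$, so $g(\mathcal F_tk)\le e^{-ct}g(k)$. Take $\Omega_s=\{g<s\}$.
\end{proof}

\subsection{The amplitude}
For $a$ holomorphic with values in $H^2(\R^d/\Z^d)$, put $\|a\|_s=\sup_{\Omega_s}\|a(k)\|_{H^2}$. Let $\nu'=W(0)\delta_0-\nu$, so that $M(y)=\int e^{y\cdot\xi}d\nu'$. With $y=\nabla\phi(k)$, expand
\begin{equation}\label{taylor}
\exp\Big(\frac{\phi(k)-\phi(k-\eps\xi)}{\eps}-y\cdot\xi\Big)a(k-\eps\xi)=\sum_{j\ge0}\eps^jp_j(\xi).
\end{equation}
The $p_j$ are polynomials. Define $L_ja(k)=\int p_j(\xi)e^{y\cdot\xi}d\nu'=p_j(\partial_y)M(y)$. Then $L_0=\lambda$ and $L_1=-v\cdot\nabla-\frac12\operatorname{div}v$. The formal equation $(P-z)(e^{-\phi/\eps}a)=0$, with $a=\sum\eps^na_n$ and $z=z_0+\sum_{j\ge1}\eps^jz_j$, becomes
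\begin{equation}\label{rec}
(H(k)-E_*-\lambda(k))\,a_n=\sum_{j=1}^n(L_j+z_j)a_{n-j}.
\end{equation}
The number $\frac12\operatorname{div}v(k_0)$ is the $z_1$ defined earlier.

\begin{lem}\label{Lj}
For $j\ge1$ and $0<s<s'\le1$, $\|L_ja\|_s\le\big(Cj/(s'-s)\big)^j\|a\|_{s'}$.
\end{lem}
\begin{proof}
Let $r=c(s'-s)$. For $\xi\in\C^d$, Cauchy's inequality on the disc $|\eps|\le r/|\xi|$ gives
\begin{equation}\label{pj}
\|p_j(\xi)\|\le(|\xi|/r)^je^{Cr|\xi|}\|a\|_{s'}.
\end{equation}
Fix $\kappa>0$ such that the polydiscs of radius $\kappa$ around $\nabla\phi(\Omega_1)$ lie in $\mathcal U$. Every polynomial $p$ satisfies
\[
p(\partial)M(y)=\int_{[0,1]^d}\int_{\R_+^d}p\big((t_ie^{2\pi i\alpha_i}/\kappa)_i\big)\,M\big(y+(\kappa e^{-2\pi i\alpha_i})_i\big)\,e^{-\sum t_i}\,dt\,d\alpha,
\]
as one checks on monomials. Take $c$ so small that $Cr\le\kappa/2$, and insert \eqref{pj}. The bound involves only $\sup_{\mathcal U}|M|$.
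\end{proof}

We now define $a_0$. Transport a unit eigenvector at $k_0$ along the integral curves of $v$ by Kato's equation $v\cdot\nabla u=(v\cdot\nabla\Pi)u$. Since the curves tend exponentially to $k_0$, this gives a holomorphic section $u$ of the range of $\Pi$, bounded above and below, with $\Pi\,v\cdot\nabla u=0$. Put
\begin{equation}\label{a0}
a_0(k)=u(k)\exp\int_0^\infty\big(z_1-\tfrac12\operatorname{div}v(\mathcal F_tk)\big)dt .
\end{equation}
Then $\Pi(L_1+z_1)a_0=0$.

\begin{prop}\label{symbol}
The system \eqref{rec} has a solution with this $a_0$ such that, for $n\ge1$ and $0<s<1$,
\begin{equation}\label{ind}
\|a_n\|_s\le A^{n-1/2}w_n(s),\qquad|z_{n+1}|\le A^{n-1/2}n^n,\qquad w_n(s)=\Big(\frac n{1-s^2}\Big)^n.
\end{equation}
The constant $A$ does not depend on $W$.
\end{prop}
\begin{proof}
Put $w_0=1$. Suppose that $\|a\|_s\le w_i(s)$ for all $s$, and let $N=i+j$. Apply Lemma \ref{Lj} with $s'^2=s^2+\frac jN(1-s^2)$. Then $s'-s\ge j(1-s^2)/(2Ns')$ and $w_i(s')=(N/(1-s^2))^i$. We obtain $\|L_ja\|_s\le(2Cs')^jw_N(s)$. Since $s'^2\le j(s^2+1/N)$, it follows that
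\begin{equation}\label{gain}
\|L_1a\|_s\le Cw_N(s),\qquad\|L_ja\|_s\le C^j(s^2+1/N)\,w_N(s)\quad(j\ge2).
\end{equation}
The factor $s^2+1/N$ compensates for the vanishing of $v$ at $k_0$.

Suppose that $a_0,\dots,a_{n-1}$ and $z_1,\dots,z_n$ are known, that they satisfy \eqref{ind}, and that $\Pi$ annihilates the right side of \eqref{rec}. Write $a_n=\alpha a_0+b$, with $\alpha$ scalar and $\Pi b=0$. Equation \eqref{rec} determines $b$. We use \eqref{gain} and the inequality $(j-1)^{j-1}w_{n-j}\le w_n/n$. For large $A$ they give
\[
\|b\|_s\le CA^{n-1}w_n(s),
\]
with $C$ independent of $A$ and $n$.

Put $N=n+1$. The condition that $\Pi$ annihilate the right side of the next equation is $v\cdot\nabla\alpha-z_{N}=f$, where the scalar function $f$ is defined by
\[
fa_0=(v\cdot\nabla\Pi)b+\Pi\sum_{j=2}^{N}L_ja_{N-j}+\Pi\sum_{j=2}^{n}z_ja_{N-j}.
\]
Here we used $\Pi\,v\cdot\nabla b=-(v\cdot\nabla\Pi)b$, so that no derivative of $b$ appears. We have $w_n\le w_N/N$ and $\sum_{i=1}^{n-1}i^i(n-i)^{n-i}\le n^n$. With \eqref{gain}, this gives
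\[
\|f\|_s\le B\,(s^2+1/N)(1-s^2)^{-N},\qquad B=CA^{n-1}N^N .
\]
We take
\[
z_N=-f(k_0),\qquad\alpha(k)=\int_0^\infty\big(f(\mathcal F_tk)-f(k_0)\big)dt .
\]
Then $|z_N|\le B/N$. By Lemma \ref{dom},
\[
\|\alpha\|_s\le C\int_0^s\|f-f(k_0)\|_r\,\frac{dr}r .
\]
For $r\ge N^{-1/2}$ the integrand is at most $4Br(1-r^2)^{-N}$. Its integral is at most $2Bn^{-1}(1-s^2)^{-n}$. For $r\le N^{-1/2}$, Cauchy's inequality gives
\[
\|f-f(k_0)\|_r\le Cr\sqrt N\,\|f\|_{N^{-1/2}}\le CrB/\sqrt N,
\]
and this range contributes at most $CB/N$. Since $N^N\le CNn^n$, we conclude that $\|a_n\|_s\le CA^{n-1}w_n(s)$ and $|z_{n+1}|\le CA^{n-1}n^n$. This proves \eqref{ind} if $\sqrt A\ge C$.
\end{proof}

\subsection{The quasi-mode}
Choose an open set $D\subset\R^d$ with Lipschitz boundary that coincides with $\{\rho_0<\frac23S_0\}$ near $G$. We take it so close to $G$ that $\overline D\subset\Omega_{3/4}\cap\{\rho_0<\frac34S_0\}$. For each $q$ with $G_q\ne\emptyset$, choose a small neighbourhood $\Sigma_q$ of $G_q\cap\partial D$ in $\partial D$. We require that it lie in $\{\rho_0=\frac23S_0\}$ and that its closure be inside $D_q$. For the other valleys put $\Sigma_q=\emptyset$.

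There are $c_2>0$ and $\sigma>0$ such that, for all $q\ne k_0$,
\begin{align}
\rho_0+\rho_q&\ge S_0+c_2\quad\text{on }\partial D\setminus\Sigma_q,\label{m1}\\
\rho_0(k)+\rho(k,k')+\rho_q(k')&\ge S_0+c_2\quad\text{if }\dist(k,\partial D),\ \dist(k',\partial D_q)\le\sigma.\label{m2}
\end{align}
Both follow by compactness. For \eqref{m2}, suppose that the sum equals $S_0$ with $k\in\partial D$ and $k'\in\partial D_q$. Then $k$ and $k'$ lie on a shortest path, so $\rho_0(k)=\rho_q(k')=\frac23S_0$, which is absurd. We decrease $\sigma$ below when needed, independently of $W$. Let $\W^\sigma$ be the part of $\W$ coming from $\eps|\xi|\le\sigma$.

Take $N=\lfloor c_0/\eps\rfloor$ with $c_0$ small, and set
\[
a=\sum_{n<N}\eps^na_n,\qquad\tilde\psi=e^{-\phi/\eps}a,\qquad\psi=1_D\tilde\psi,\qquad z^\flat=z_0+\sum_{1\le j<N}\eps^jz_j .
\]
By \eqref{ind}, $a=a_0+O(\eps)$ on $\Omega_{7/8}$.

\begin{prop}\label{quasi}
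There is $c_1>0$ with the following property. Let $0<\delta<c_1$, and take $\eta$ so small that $|\phi-\rho_0|\le\delta$. Put
\[
I_\eps=\{z\in\R:|z-\re z^\flat|\le e^{-c_1/\eps}\}.
\]
Then $I_\eps$ contains the eigenvalues of Lemma \ref{harm}. For $z\in I_\eps$ we have $(P-z)\psi=r_1+r_2$, where $r_1=[\W^\sigma,1_D]\tilde\psi$ is supported within $\sigma$ of $\partial D$, and
\begin{equation}\label{rbound}
\|r_1(k)\|\le C_We^{-(\rho_0(k)-\delta)/\eps},\qquad\|r_2(k)\|\le C_We^{-(\rho_0(k)+c_1-\delta)/\eps}.
\end{equation}
\end{prop}
\begin{proof}
We have
\[
(P-z^\flat)\psi=r_1+1_D(H(k)-z^\flat+\W^\sigma)\tilde\psi+(\W-\W^\sigma)\psi .
\]
The function $\rho_0$ is $R$-Lipschitz. This gives the bound on $r_1$. It also bounds the last term by $C_We^{-(\rho_0+(Y-R)\sigma-\delta)/\eps}$.

For the middle term, apply \eqref{taylor} to $a_n$ and stop at order $J=N-n$. We use \eqref{pj} with $r=2\sigma$. When $\eps|\xi|\le\sigma$, the remainder is at most
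\[
2(\eps|\xi|/\sigma)^Je^{C\sigma|\xi|}\|a_n\|_{7/8}.
\]
When $\eps|\xi|>\sigma$, the Taylor polynomial itself obeys this bound. Choose $\sigma$ so that $R+C\sigma<Y$, and integrate against $|e^{y\cdot\xi}|\,d|\nu'|$. The error due to $\eps^na_n$ is at most
\[
C_W\,J!\,(C\eps)^J(C\eps n)^n\le C_W(C\eps N)^N .
\]
All terms of order less than $N$ cancel by \eqref{rec}. The remaining products $\eps^{j+n}z_ja_n$ are bounded by $(C\eps N)^{j+n}$, with $j+n\ge N$. With $Cc_0\le e^{-1}$, the middle term is thus at most $C_We^{-(\re\phi+c)/\eps}$.

Let $4c_1$ be smaller than this $c$, than $(Y-R)\sigma$, and than the minimum of $\rho_0$ within $\sigma$ of $\partial D$. For small $\eta$ we have $\re\phi\ge c|k-k_0|^2$ on $D$, so $\|\psi^\vartheta\|$ is comparable to $\eps^{d/4}$. Therefore $\psi^\vartheta$ is a quasi-mode with relative error $O(e^{-2c_1/\eps})$, and $\operatorname{Im}z^\flat$ is of that size. If $n_0=2$, then $\mathsf C\psi^\vartheta$ is a second, almost orthogonal, quasi-mode. The claims follow from the spectral theorem and Lemma \ref{harm}.
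\end{proof}

\section{Weighted estimates}\label{weights}
A \emph{weight} is a bounded smooth real function $\Phi$ with $\nabla\Phi\in K$ and bounded Hessian. We write $P_\Phi=e^{\Phi/\eps}Pe^{-\Phi/\eps}$. For a smooth cut-off $\chi$, $[P_\Phi,\chi]=O(\eps)$.

\begin{lem}\label{ell}
Suppose that $z-W(x-i\nabla\Phi(k))$ stays at a fixed positive distance from $\sigma(H(k))$ for $x\in\R^d$ and $k$ in a set $O$. Then, for small $\eps$,
\[
\|f\|\le C_W\|(P_\Phi-z)f\|
\]
for all $f$ supported in $O$. If $\Phi$ is periodic, the same holds in $\mathcal H_\vartheta$.
\end{lem}
\begin{proof}
Take a partition $\sum\chi_j^2=1$ with supports of diameter $O(\sqrt\eps)$ and
\[
\sum_j|\chi_j(k)-\chi_j(k')|^2\le C|k-k'|^2/\eps .
\]
If the support of $\chi_j$ meets $O$, pick a point $k_j$ in the intersection. On $\chi_jf$, replace $H(k)$ by $H(k_j)$, and $(\Phi(k)-\Phi(k-\eps\xi))/\eps$ by $\nabla\Phi(k_j)\cdot\xi$. The error is $O(\sqrt\eps)$ in the graph norm of $H(k_j)$.

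The resulting operator is the Fourier multiplier $H(k_j)+W(x-i\nabla\Phi(k_j))-z$. Its values are normal operators with uniformly bounded inverses. Hence $\|\chi_jf\|\le C_W\|(P_\Phi-z)\chi_jf\|$. By Minkowski's inequality,
\[
\sum_j\|[P_\Phi,\chi_j]f\|^2\le C_W\eps\|f\|^2 .
\]
Sum over $j$. In $\mathcal H_\vartheta$, use a periodic partition.
\end{proof}

Let $\mathcal B\subset D$ be a small ball centred at $k_0$. Put $\beta=\|1_{\mathcal B}\psi\|$ and $\theta=\beta^{-1}1_{\mathcal B}\psi$. Laplace's method gives
\begin{equation}\label{beta}
\beta^2=(\pi\eps)^{d/2}\det\phi''(k_0)^{-1/2}\,(1+O(\eps)).
\end{equation}
We remove the lowest level from each valley by setting
\[
\tilde P=P+\sum_{q\in\Q}\langle\theta_q,\cdot\rangle\theta_q,\qquad\Res(z)=(\tilde P-z)^{-1}.
\]
In $\mathcal H_\vartheta$, the added operator is the projection on $\theta^\vartheta$ and, if $n_0=2$, on $\mathsf C\theta^\vartheta$. By Lemma \ref{harm} and Proposition \ref{quasi}, it differs by $O(\eps^\infty)$ from the spectral projection on $J_\eps$. So $\|\Res(z)\|\le C_W/\eps$ for $z\in I_\eps$.

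\begin{prop}\label{agmon}
Let $\delta>0$. If $\mathcal B$ and $\eta$ are small enough, then for $z\in I_\eps$ and all measurable sets $A,A'$,
\[
\|1_A\Res(z)1_{A'}\|\le C_W\,\eps^{-1}\exp\Big(-\frac{(1-\delta)\rho(A,A')-2\delta}\eps\Big).
\]
\end{prop}
\begin{proof}
For small $\ell>0$ we have $\rho^{2\ell}\ge(1-\delta)\rho-\delta$. To see this, surround the valleys by small balls. Outside them, the ratio of the two length elements tends to $1$ as $\ell\to0$. A path may be assumed to cross each ball once, along a segment. A crossing adds little to its $\rho$-length, while the length between two balls is bounded below.

For $L>0$, mollify $\min(\rho^{2\ell}(A',\cdot),L)$ at a small fixed scale. Since $M_0$ is convex, we obtain a weight $\Phi$ within $\delta/2$ of this function, with
\begin{equation}\label{sub}
M_0(\nabla\Phi)\le(\lambda-\ell)_+ .
\end{equation}
In particular $\Phi$ is locally constant on $\{\lambda<\ell\}$. Take $\eta<\ell/2$ and $\overline{\mathcal B}\subset\{\lambda<\ell/16\}$.

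Lemma \ref{ell} applies on $\{\lambda\ge\ell/16\}$. Indeed, part 3 of $(H_{W,\eta})$ takes care of the eigenvalues of $H(k)$ below the gap. Those above it are at least $E_*+\lambda(k)$, and
\[
\lambda(k)+\re W(x-i\nabla\Phi(k))-W(0)\ge\ell/16 .
\]
This follows from part 2 and \eqref{sub} where $\lambda\ge\ell$, and from $\nabla\Phi=0$ elsewhere.

Choose periodic cut-offs $\chi_1$ and $\chi_2$. The first equals $1$ on $\{\lambda\le\ell/4\}$ and is supported in $\{\lambda<\ell/2\}$. The second equals $1$ on $\{\lambda\ge\ell/8\}$ and is supported in $\{\lambda\ge\ell/16\}$. Both commute with the added projections. Let $g=(\tilde P_\Phi-z)f$. Lemma \ref{ell} gives
\[
\|\chi_2f\|\le C_W(\|g\|+\eps\|f\|).
\]
Because $\nu$ has an exponential moment beyond $R$, we have $(\tilde P_\Phi-\tilde P)\chi_1=O(\eps^\infty)$ and $[P_\Phi,\chi_1](1-\chi_2)=O(\eps^\infty)$. The unweighted bound on $\Res(z)$ then gives
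\[
\|\chi_1f\|\le C_W\eps^{-1}\big(\|g\|+\eps\|\chi_2f\|+\eps^2\|f\|\big).
\]
Adding, we get $\|f\|\le C_W\eps^{-1}\|g\|$ for small $\eps$, uniformly in $A'$ and $L$. This bounds $e^{\Phi/\eps}\Res(z)e^{-\Phi/\eps}$. Let $L\to\infty$.
\end{proof}

\section{Tunnelling coefficients. Equation for the eigenvalues}\label{tun}
Put $c=\frac12\min(c_1,c_2,S_0/4)$. We now fix $\delta$ much smaller than $c$, then $\mathcal B$ and $\eta$.

\subsection{The tunnelling coefficients}
For $z\in I_\eps$, let $F_q(z)=\langle\theta_q,\Res(z)\theta\rangle$. Write $\tilde\psi_q=e^{-\phi_q/\eps}a_q$, and let $a_{0,q}$ be the leading term of $a_q$. Since $M^*(y)=M(-y)$ and $\lambda$ is even, we have
\begin{equation}\label{eik}
M(\nabla\phi_q)=M(-\nabla\phi_q^*)=\lambda .
\end{equation}
Let $\nn$ be the outer normal of $D$.

\begin{prop}\label{flux}
Uniformly for $z\in I_\eps$,
\[
\sum_{q\ne k_0}|F_q(z)+t_q|=O(e^{-(S_0+c)/\eps}),\qquad t_q=-\frac\eps{\beta^2}\int_{\Sigma_q}e^{-(\phi+\phi_q^*)/\eps}j_q\,dS .
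\]
The function $j_q$ does not depend on $z$. It is holomorphic in a complex neighbourhood of $\Sigma_q$ that does not depend on $\eps$ or $W$, and there
\begin{equation}\label{jq}
j_q(k)=\langle a_{0,q}(\bar k),a_0(k)\rangle\int_0^1\nn\cdot\nabla M\big((1-t)\nabla\phi-t\nabla\phi_q^*\big)dt+O(\eps).
\end{equation}
\end{prop}
\begin{proof}
Put $r=r_1+r_2$. The set $D$ meets no ball $\mathcal B_q$ with $q\ne k_0$, so $(\tilde P-z)\psi=\beta\theta+r$. Thus
\begin{equation}\label{Rtheta}
\beta\Res\theta=\psi-\Res r,
\end{equation}
and the same holds at every valley. Using this twice, we get for $q\ne k_0$
\begin{equation}\label{Fq}
\beta^2F_q=-\langle\psi_q,r\rangle+\langle r_q,\Res r\rangle .
\end{equation}

To bound the last term, cut $\R^d$ into cubes of $\rho$-diameter at most $\delta$. Consider a cube near $k$ for $r$ and a cube near $k'$ for $r_q$, and put
\[
L=\rho_0(k)+\rho(k,k')+\rho_q(k')\ge S_0 .
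\]
By \eqref{rbound} and Proposition \ref{agmon}, this pair contributes at most
\[
C_W\eps^{-1}e^{-((1-\delta)L-C\delta)/\eps}.
\]
If either factor comes from $r_2$, we gain $e^{-c_1/\eps}$. If both come from $r_1$, then $L\ge S_0+c_2$ by \eqref{m2}. The number of triples $(k,k',q)$ with $L$ below a given bound grows polynomially. So the sum over all cubes and all $q$ is $O(e^{-(S_0+3c/2)/\eps})$. The same bound holds for $\sum_q|\langle\psi_q,r_2\rangle|$.

It remains to compute $\langle\psi_q,r_1\rangle$. For a bounded Borel function $\Xi$, the area formula gives
\[
\int\Xi(k)\big(1_D(k-\eps\xi)-1_D(k)\big)dk=\eps\int_{\partial D}\int_0^1(\nn\cdot\xi)\,\Xi(k+t\eps\xi)\,dt\,dS .
\]
Therefore
\[
\langle\psi_q,r_1\rangle=\eps\int_{\partial D}\int_{\eps|\xi|\le\sigma}\int_0^1(\nn\cdot\xi)\big\langle\psi_q(k+t\eps\xi),\tilde\psi(k-(1-t)\eps\xi)\big\rangle\,dt\,d\nu\,dS .
\]
The inner product is at most $C_We^{R|\xi|}e^{-(\rho_0(k)+\rho_q(k)-2\delta)/\eps}$. By \eqref{m1}, the part $\partial D\setminus\Sigma_q$ is negligible. Near $\Sigma_q$ we have $\psi_q=\tilde\psi_q$, if $\sigma$ is small. We factor out $-e^{-(\phi+\phi_q^*)(k)/\eps}$ and call the remaining integral $j_q$. It is holomorphic in $k$. Taylor's formula and $\nabla M(y)=-\int\xi e^{y\cdot\xi}d\nu$ give \eqref{jq}. The factor $\beta^{-2}$ is only a power of $\eps$.
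\end{proof}

\subsection{Localization of the eigenvalues}
In $\mathcal H_\vartheta$, $P$ and $\tilde P$ differ by a projection of rank $n_0$. So $z\in I_\eps$ is an eigenvalue of $H_{\varphi,\eps}$ exactly when $1$ is an eigenvalue, with the same multiplicity, of the compression of $\Res(z)$ to the range of this projection. The diagonal entries of this matrix are equal, by the symmetry $\mathsf C$. Its eigenvalues are
\begin{equation}\label{eigeq}
\sum_mF_{k_0+2\pi m}(z)e^{im\cdot\vartheta}\ \pm\ \Big|\sum_mF_{-k_0+2\pi m}(z)e^{im\cdot\vartheta}\Big|,
\end{equation}
where the second term is absent if $n_0=1$. They increase strictly with $z$. Since $I_\eps$ contains $n_0$ eigenvalues, each expression \eqref{eigeq} takes the value $1$ exactly once.

By \eqref{Rtheta}, $F_{k_0}'=\|\Res\theta\|^2=1+O(\eps^\infty)$ on $I_\eps$. Also $F_{k_0}''=O(\eps^{-3})$. By Proposition \ref{flux},
\[
\sum_{q\ne k_0}|F_q|=O(e^{-(S_0-3\delta)/\eps}).
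\]
So all the eigenvalues in $I_\eps$, for all $\varphi$, lie within $O(e^{-(S_0-3\delta)/\eps})$ of one of them, say $E'$. On this range we may replace $F_{k_0}$ by its tangent at $E'$, with error $O(e^{-3S_0/2\eps})$.

Put $t_q'=t_q/F_{k_0}'(E')=t_q(1+O(\eps^\infty))$. Solving the equations, we find a number $E^0$, independent of $\varphi$, such that the eigenvalues are
\begin{equation}\label{general}
E^0+\sum_{m\ne0}t'_{k_0+2\pi m}e^{im\cdot\vartheta}\ \pm\ \Big|\sum_mt'_{-k_0+2\pi m}e^{im\cdot\vartheta}\Big|+O(e^{-(S_0+c)/\eps}).
\end{equation}
Again the term with $\pm$ is absent if $n_0=1$. We have $E^0=z_0+\eps z_1+O(\eps^2)$. So far $(H_N)$ has not been used.

\subsection{Proof of Theorem \ref{main}}
Under $(H_N)$, take for $\Sigma_q$ a union of small coordinate balls, one for each shortest path $\gamma$ ending at $q$. On each ball, $\phi+\phi_q^*$ is a small holomorphic perturbation of $\rho_0+\rho_q$, which has a non-degenerate minimum at the centre. For small $\eta$ it has a unique complex critical point $p$ near the centre, and this point is non-degenerate.

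At $p$, the covectors $\nabla\phi$ and $-\nabla\phi_q^*$ have the same tangential part. They are close to each other, and both solve $M(y)=\lambda(p)$, by \eqref{eik}. Since $\nn\cdot\nabla M\ne0$ there, they are equal. The graph of $\nabla\phi$ lies in the unstable manifold of $(k_0,0)$, and that of $-\nabla\phi_q^*$ lies in the stable manifold of $(q,0)$. So $(p,\nabla\phi(p))$ is on an instanton, whose action is
\[
S_\gamma=\phi(p)+\phi_q^*(p).
\]
For small $\eta$, $|S_\gamma-S_0|\le c/2$.

We deform the contour through $p$ and apply the saddle point method \cite[\S2]{Sj}. The boundary terms are negligible by \eqref{m1}. With \eqref{beta} and \eqref{jq}, the ball contributes to $t_q'$ the amount $\sqrt\eps\,(A_\gamma+O(\eps))e^{-S_\gamma/\eps}$, where
\begin{equation}\label{amp}
A_\gamma=-\frac{2^{(d-1)/2}}{\sqrt\pi}\left(\frac{\det\phi''(k_0)}{\det\big((\phi+\phi_q^*)|_{\Sigma_q}\big)''(p)}\right)^{1/2}(\nn\cdot v)(p)\,\langle a_{0,q}(\bar p),a_0(p)\rangle .
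\end{equation}
The Hessian on $\Sigma_q$ is taken in an orthonormal frame. The last factor is not zero, because $\Pi(p)$ has rank one, $\Pi(p)^*=\Pi(\bar p)$, and the two vectors are non-zero elements of the ranges of these projections. Inserting this in \eqref{general} gives \eqref{one} and \eqref{two}.

If $W$ is even, then $M$, $\phi$ and $p$ are real. By \eqref{a0}, the vectors $a_0(p)$ and $a_{0,q}(p)$ are positive multiples of the parallel transports of $u(k_0)$ and $u_q(q)$ along the instanton. So the phase of $-A_\gamma$ is the holonomy. \qed

\subsection{Proof of Theorem \ref{sym}}
Here $\phi=\rho_0$. The antiunitary map $g(x)\mapsto\overline{g(-x)}$ commutes with each $H(k)$ and with multiplication by $e^{2\pi im\cdot x}$. So there is a smooth unit eigenvector $u(k)$ on $\R^d$ that is invariant under it. This section is parallel along every path, and $T_mu=\pm u$, with a sign that depends only on $m$.

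By \eqref{jq}, the leading term of $j_q$ is real, non-zero and of constant sign on the set $G_q\cap\Sigma_q$, where $\rho_0+\rho_q$ takes its minimum $S_0$. The phase is smooth, so the modulus of the integral in $t_q$ lies between $C^{-1}\eps^{(d-1)/2}e^{-S_0/\eps}$ and $Ce^{-S_0/\eps}$. Now use \eqref{beta} and \eqref{general}. The oscillation of a function is at least the modulus of each of its non-constant Fourier coefficients. \qed

\section{Proofs of the applications}\label{app}
\subsection{Deep wells}
Put $W_\Lambda(x)=\Lambda W(x/\sqrt\Lambda)$. Then $\Lambda W(\eps x+\varphi)=W_\Lambda(\eps'x+\varphi')$, where $(\eps',\varphi')=\sqrt\Lambda\,(\eps,\varphi)$. Fix $K$, $\mathcal U$ and $Y$ suited to the quadratic function $M_0$. For large $\Lambda$, $W_\Lambda$ satisfies $(H_{W,r})$ with this $Y$, and on $\mathcal U$
\[
M_\Lambda(y)=M_0(y)-\frac{i}{6\sqrt\Lambda}W'''(0)(y,y,y)+O(\Lambda^{-1}).
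\]
Let $x'=x/\sqrt\Lambda$ and $\varsigma=\min(1,|x'|)$. For $y\in K$,
\begin{align*}
\re W_\Lambda(x+iy)-W_\Lambda(0)&=\Lambda\big(W(x')-W(0)\big)-\tfrac12W''(x')(y,y)+O(\Lambda^{-1})\\
&\ge c\Lambda\varsigma^2-C\varsigma-M_0(y)-C\Lambda^{-1}\ \ge\ -M_0(y)-C'\Lambda^{-1}.
\end{align*}
So $(H_{W,\eta})$ holds with $\eta=O(\Lambda^{-1/2})$, and Theorem \ref{main} applies. The action depends analytically on $\Lambda^{-1/2}$. Its first variation under a change $\delta M$ is $-\int\delta M(y(t))\,dt$. Returning from $\eps'$ to $\eps$ gives \eqref{deep}. This proves part 1 of Theorem \ref{any}.

\subsection{Typical wells}
Let $W_s=(1-s)W_0+sW_1$. Let $U_s$ be multiplication by $W_s(\eps x+\varphi)-W_s(0)$, and put $B_s=H_0-E_*+U_s$. For $s_0\in[0,1]$,
\[
|U_1-U_0|\le CU_{s_0}\le CB_{s_0}.
\]
By Lemma \ref{harm} for $W_{s_0}$, the circle $|z-\eps z_1|=\eps\omega/4$ encloses only the lowest eigenvalue of $B_{s_0}$, and stays at a distance of order $\eps$ from the spectrum. On this circle,
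\[
\|U_{s_0}^{1/2}(B_{s_0}-z)^{-1}U_{s_0}^{1/2}\|\le C .
\]
The resolvent series therefore converges for $s$ in a complex disc around $s_0$ whose radius does not depend on $\eps$ or $\varphi$. Finitely many such discs cover $[0,1]$. On their union, $E_s(\varphi)-E_*-W_s(0)$ is holomorphic and $O(\eps)$.

Choose $\varphi_1,\varphi_2$ that realize $\osc E_0$, and put $g(s)=E_s(\varphi_1)-E_s(\varphi_2)$. Then $|g|\le1$ on a fixed connected neighbourhood of $[0,1]$, and $|g(0)|\ge e^{-C_0/\eps}$. We apply Cartan's minimum modulus theorem \cite[Ch.~I]{Le} along a chain of discs. It gives $\log|g|\ge-(C/\eps)\log(C/r)$ on $[0,1]$, outside a set of measure $r$. This is part 2 of Theorem \ref{any}. \qed

\subsection{Higher levels}
We prove Proposition \ref{high}. Let $\Phi_0=\rho^\ell(\cdot,U+2\pi\Z^d)$, and fix $\delta>0$. Where $\Phi_0\ge\delta$, the function $\lambda-\ell$ is bounded below. So a mollification of $(1-\delta)(\Phi_0-\delta)_+$ is a periodic weight $\Phi\ge\Phi_0-C\delta$. For some $\ell'>\ell$, it vanishes on $\{\lambda\le\ell'\}$ and satisfies $M_0(\nabla\Phi)\le(\lambda-\ell')_+$.

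Let $f\in\mathcal H_\vartheta$ be a normalized eigenfunction with eigenvalue in $J$. Apply Lemma \ref{ell} on $\{\lambda\ge(\ell+\ell')/2\}$ to $\chi e^{\Phi/\eps}f$, where $\chi=1$ on $\{\lambda\ge\ell'\}$. We obtain $\|e^{\Phi/\eps}f\|\le2$.

Let $n(k)\in\Z^d$ be the index of a translate of $U$ nearest to $k$ for $\rho^\ell$. We choose it measurably, with $n(k+2\pi m)=n(k)+m$. The function $k-2\pi n(k)$ is bounded and periodic, so its commutator with $P$ has zero expectation in $f$. Combining this with the Feynman--Hellmann formula gives
\[
\nabla_\varphi E=\frac{2\pi i}\eps\int_{[0,2\pi]^d}\int\big(n(k)-n(k-\eps\xi)\big)\langle f(k),f(k-\eps\xi)\rangle\,d\nu\,dk .
\]
At a multiple eigenvalue this is read along lines in $\varphi$, with analytically chosen branches. Where the integrand is not zero,
\[
\Phi_0(k)+\Phi_0(k-\eps\xi)+R\eps|\xi|\ge S(\ell).
\]
Hence $|\nabla_\varphi E|\le C_W\eps^{-1}e^{-(S(\ell)-C\delta)/\eps}$. Since $\delta$ is arbitrary, the proposition follows. \qed

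\end{document}
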